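\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\expval}[1]{{\left\langle #1 \right\rangle}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\simp}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Exact statistics of the Perron--Frobenius eigenvalue and eigenvector of random matrices with non-negative entries and arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the joint probability density of the largest eigenvalue and its eigenvector for the random matrices with non-negative entries, rank $R$ and prescribed row sums introduced by Crumpton, Fyodorov and Vivo. The law of this eigenvalue was previously available for $R=1$ and, through a multiple integral, for $R=2$. Our determinantal formula holds for (i) every size $N$, (ii) every rank $R\le N$, and (iii) all positive real Dirichlet parameters. It comes from an explicit change of variables, valid for a broad class of matrices with independent rows, which turns the eigenvalue and eigenvector into $R$ independent uniform variables. We deduce two-sided bounds on both tails at finite size. For a matrix drawn uniformly from all non-negative matrices with given row sums, we find the exact asymptotics of the upper tail.
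\end{abstract}

\tableofcontents

\section{Introduction}

Many linear models are built on matrices with non-negative entries (NNEMs) whose row sums are known much better than their individual entries. The sums are all one for the transition matrix of a Markov chain \cite{Seneta}. They vary from row to row in input-output economics, where accounting identities fix them \cite{MillerBlair}, and in multi-type population models, where they count the mean offspring of each type. It is then natural to keep the row sums fixed and treat the rest of the matrix as random.

By the Perron--Frobenius theorem, the spectral radius of an NNEM is itself an eigenvalue $\lambda$, with a non-negative eigenvector. Whether $\lambda$ lies below or above one decides whether an economy is productive, or whether a population grows. When the row sums are unequal $\lambda$ is random, and one would like to know its distribution and its tails.

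Most results on random NNEMs concern large sizes. The bulk spectrum of random stochastic matrices was studied in \cite{Chafai,BCC}, and the spectral radius of a matrix with independent, identically distributed (i.i.d.) entries of positive mean has Gaussian fluctuations \cite{Silverstein}. Large deviations of the spectral radius for i.i.d.\ subgaussian entries are considered in \cite{Han}. Sufficient conditions for a random positive system to be stable with a given probability appear in \cite{OP}.

The closest work to ours is that of Crumpton, Fyodorov and Vivo \cite{CFV}, who built $N\times N$ NNEMs of rank $R$ and prescribed row sums from Dirichlet random vectors, in order to obtain extreme value statistics at finite $N$. For integer Dirichlet parameters they found the probability density function (pdf) of $\lambda$ when $R=1$. When $R=2$ they wrote the joint pdf (jpdf) of the sum and product of the two non-zero eigenvalues as a double integral. When $R\ge3$ they obtained the law of the trace and the means of three other symmetric functions of the eigenvalues or singular values. These do not determine the law of $\lambda$.

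A general route to the joint statistics of an eigenvalue and its eigenvector is the Kac--Rice approach of Fyodorov \cite{Fyodorov}, who carried out the required average for deformations of the Ginibre ensembles. It is also known that \emph{signed} counts of common zeros of independent random fields factorise; see Mathis and Stecconi \cite{MS}. The characteristic polynomial of a positive matrix always has positive slope at $\lambda$, so these works suggest that its law should have a determinantal form. Our proof takes a different route, through monotonicity, which also controls the tails.

In this work we obtain the exact law of $\lambda$, jointly with its eigenvector, in the model of \cite{CFV} at every rank, including full rank. To our knowledge no such formula was available for any $R\ge3$. Section \ref{sec:defs} defines the models. Section \ref{sec:res_rows} states the underlying result for matrices with independent rows, and Sections \ref{sec:res_R} and \ref{sec:res_N} give its consequences at rank $R$ and at full rank. Open problems are collected in Section \ref{sec:disc}. The proofs follow in the same order in Sections \ref{sec:pf_rows}, \ref{sec:pf_R} and \ref{sec:pf_N}, and Appendix \ref{app} contains an estimate for a single Dirichlet vector.

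\section{Definition of the ensembles and statement of main results}

\subsection{Definition of models}\label{sec:defs}

We write $\simp_n=\{\bm v\in(0,\infty)^n:\sum_j v_j=1\}$ for the open simplex, $\bm 1$ for the vector of ones, $\rho(X)$ for the spectral radius, $\expval{\cdot}$ for averages and $t_+=\max(t,0)$. Inequalities between vectors hold in every entry.

We use two standard facts \cite[Ch.~8]{HJ}. First, an $R\times R$ matrix $X$ with positive entries has exactly one pair $(\lambda,\bm v)\in(0,\infty)\times\simp_R$ with $X\bm v=\lambda\bm v$, which we call its \emph{Perron pair}. Here $\lambda=\rho(X)$ is algebraically simple, so the pair is a real-analytic function of $X$. Second, every NNEM obeys the Collatz--Wielandt bounds
\begin{equation}\label{eq:CW}
X\bm v\le x\bm v,\ \ \bm v>0\ \Rightarrow\ \rho(X)\le x\ ,\qquad
X\bm v\ge x\bm v,\ \ \bm v\ge0,\ \bm v\neq0\ \Rightarrow\ \rho(X)\ge x\ .
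\end{equation}

\begin{defn}\label{def:rows}
Let $X$ be a random $R\times R$ NNEM with independent rows $\bm X_1^T,\dots,\bm X_R^T$. For fixed $x>0$ and $\bm v\in\simp_R$ put
\begin{equation}
F_i(x,\bm v)\equiv\Prob\left(\bm X_i^T\bm v\le xv_i\right)\ ,\qquad \Phi\equiv(F_1,\dots,F_R)\ .
\end{equation}
We call $X$ \emph{regular} if there are connected Borel sets $C_i\subset(0,\infty)^R$ such that, for each $i$:
\begin{itemize}
\item[(a)] $\bm X_i\in C_i$ almost surely, and $\Prob(\bm X_i\in O)>0$ for every open set $O$ that meets $C_i$;
\item[(b)] $\Prob(\bm X_i^T\bm v=xv_i)=0$ for every $(x,\bm v)\in\Omega$, where $\Omega$ is the set of Perron pairs of matrices with rows in $C_1,\dots,C_R$.
\end{itemize}
\end{defn}

For example, $X$ is regular if its entries are independent and each has a pdf that is positive on an open subinterval of $(0,\infty)$ and zero elsewhere.

A Dirichlet random vector $\bm a\in\simp_N$ with real parameters $k_j>0$ has pdf $\prod_j a_j^{k_j-1}/B(\bm k)$, where $B(\bm k)=\prod_j\Gamma(k_j)/\Gamma(\kappa)$ and $\kappa=\sum_jk_j$. Equivalently, $a_j=\gamma_j/\sum_l\gamma_l$ with independent Gamma variables $\gamma_j$ of shape $k_j$ and unit scale. The case $\bm k=\bm 1$ is called flat. The next model is that of \cite{CFV}, without the restriction to integer parameters.

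\begin{defn}\label{def:MR}
Let $N\ge2$ and $1\le R\le N$. Let $Z$ be a fixed $R\times N$ NNEM with no zero row. Let $A$ be an $R\times N$ matrix whose rows $\bm a_i^T$ are independent Dirichlet random vectors with parameters $\bm k_i=(K_{i1},\dots,K_{iN})^T$, and put $\kappa_i=\sum_jK_{ij}$. Define
\begin{equation}
M_R\equiv Z^TA\qquad\text{and}\qquad\Lambda\equiv AZ^T\ .
\end{equation}
The row sums of $M_R$ are the entries of $\bm r=Z^T\bm 1$, which we assume are not all equal. We denote by $(\lambda,\bm v)$ the Perron pair of the positive matrix $\Lambda$, and we put $\bm w\equiv Z^T\bm v$.
\end{defn}

The matrices $M_R$ and $\Lambda$ have the same non-zero eigenvalues, and $M_R\bm w=\lambda\bm w$. Thus $\lambda$ and $\bm w$ are the Perron--Frobenius eigenvalue and eigenvector of $M_R$. The assumption on $\bm r$ only removes the case in which $\lambda$ equals the common row sum.

\begin{defn}\label{def:MN}
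Let $z_1,\dots,z_N>0$ be not all equal. The \emph{uniform ensemble} is the case $R=N$, $Z=\mathrm{diag}(z_1,\dots,z_N)$, $K_{ij}=1$ of Definition \ref{def:MR}. The matrix $M=ZA$ is then uniformly distributed over all $N\times N$ NNEMs with row sums $z_1,\dots,z_N$.
\end{defn}

\subsection{Results for NNEMs with independent rows}\label{sec:res_rows}

A continuous random variable inserted into its own distribution function becomes uniform. Our first result shows that the Perron pair has an analogous property, although it depends on all the rows at once while each $F_i$ involves only one of them.

\begin{thm}\label{thm:unif}
Let $X$ be regular, with Perron pair $(\lambda,\bm v)$. Then $\Phi$ is injective on $\Omega$, and the variables
\begin{equation}\label{eq:U}
U_i\equiv F_i(\lambda,\bm v)\ ,\qquad i=1,\dots,R\ ,
\end{equation}
are independent and uniform on $[0,1]$. Moreover, each $U_i$ is independent of the family of rows $(\bm X_j)_{j\neq i}$.
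\end{thm}

\noindent
The law of $(\lambda,\bm v)$ is therefore the image of the uniform measure on a cube under $\Phi^{-1}$. The proof is in Section \ref{sec:pf_unif}. To state the consequence for the tails, we introduce
\begin{equation}\label{eq:Q}
Q_R(p)\equiv\Prob(U_1\cdots U_R\le p)=p\sum_{n=0}^{R-1}\frac{(-\ln p)^n}{n!}\ ,\qquad Q_R(0)=0\ .
\end{equation}

\begin{thm}\label{thm:CW}
Let $X$ be any random $R\times R$ NNEM with independent rows, regular or not. For $x>0$ put
\begin{equation}
p_-\equiv\sup_{\bm v\in\simp_R}\prod_{i=1}^R\Prob\left(\bm X_i^T\bm v<xv_i\right)\ ,\qquad
p_+\equiv\sup_{\bm v\in\overline{\simp}_R}\prod_{i=1}^R\Prob\left(\bm X_i^T\bm v\ge xv_i\right)\ ,
\end{equation}
where $\overline{\simp}_R$ is the closed simplex. Then
\begin{equation}\label{eq:probCW}
p_-\le\Prob\big(\rho(X)<x\big)\le Q_R(p_-)\qquad\text{and}\qquad p_+\le\Prob\big(\rho(X)\ge x\big)\le Q_R(p_+)\ .
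\end{equation}
\end{thm}

\noindent
This is proved in Section \ref{sec:pf_CW}. The best test vector in Eq.~\eqref{eq:CW} depends on $X$, yet a deterministic one captures each tail up to a logarithmic factor. The first pair of bounds cannot be improved. Diagonal matrices attain the lower bound. The upper bound is attained, for $x\le1$, by the weighted adjacency matrix of a directed $R$-cycle with independent uniform weights on $[0,1]$: here $\rho^R$ is the product of the weights and $p_-=x^R$.

\subsection{Results for rank-$R$ NNEMs}\label{sec:res_R}

Let $f_{\bm k}(t;\bm w)$ be the pdf of $\bm a^T\bm w$, for a Dirichlet random vector $\bm a$ and a fixed non-constant vector $\bm w$. This is the eigenvalue pdf of the rank-$1$ model. For integer $\bm k$ and distinct $w_j$ it is the B-spline \cite{CS,CFV}
\begin{equation}\label{eq:spline}
f_{\bm k}(t;\bm w)=(\kappa-1)\left[\prod_{l=1}^N\frac{1}{\Gamma(k_l)}\frac{\partial^{k_l-1}}{\partial w_l^{k_l-1}}\right]\sum_{j=1}^N\frac{(w_j-t)^{\kappa-2}\,\Theta[w_j-t]}{\prod_{l\ne j}(w_j-w_l)}\ ,
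\end{equation}
where $\Theta$ is the Heaviside function. Coinciding $w_j$ can be merged by adding their parameters. Our main result reduces every rank to rank one.

\begin{thm}\label{thm:jpdf}
Let $M_R$ be drawn according to Definition \ref{def:MR}. Then $\Lambda$ is regular, with
\begin{equation}\label{eq:Omega}
\Omega=\Big\{(\lambda,\bm v):\ \min_jw_j<\lambda v_i<\max_jw_j\ \text{ for all } i\Big\}\ ,\qquad\bm w=Z^T\bm v\ .
\end{equation}
The Perron pair has a jpdf with respect to $\diff\lambda\,\diff v_1\cdots\diff v_{R-1}$. It vanishes outside $\Omega$, and almost everywhere in $\Omega$ it equals
\begin{equation}\label{eq:jpdf}
\mathcal P_{Z,K}(\lambda,\bm v)=\frac{\partial}{\partial s}\det_{1\le i,m\le R}\left[\sum_{j=1}^NG_{ij}\,\big(s\,\delta_{im}-Z_{mj}\big)\right]_{s=\lambda}\ ,
\end{equation}
where, with $\bm e_j$ the $j$th unit vector,
\begin{equation}\label{eq:G}
G_{ij}\equiv\frac{K_{ij}}{\kappa_i}\,f_{\bm k_i+\bm e_j}(\lambda v_i;\bm w)
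=\frac{K_{ij}}{\pi}\,\mathrm{Re}\int_0^\infty\diff\xi\,\prod_{l=1}^N\big(1-\ii\xi(w_l-\lambda v_i)\big)^{-K_{il}-\delta_{jl}}\ .
\end{equation}
\end{thm}

\noindent
The proof is given in Section \ref{sec:pf_jpdf}. For integer parameters, Eq.~\eqref{eq:spline} shows that the jpdf is an explicit piecewise rational function. The pdf of $\lambda$ alone takes $R-1$ integrations, whatever the size $N$. For $R=1$, Eq.~\eqref{eq:jpdf} gives $\sum_jG_{1j}=f_{\bm k_1}(\lambda;\bm r)$, which is the result of \cite{CFV}. For $R=2$ it gives the single integral
\begin{equation}\label{eq:R2}
\mathcal P_{Z,K}(\lambda)=\int_{(\lambda,\bm v)\in\Omega}\diff v_1\sum_{j,l=1}^NG_{1j}G_{2l}\,(2\lambda-Z_{1j}-Z_{2l})\ ,
\end{equation}
whereas the route through \cite{CFV} takes three.

As an example, take the uniform ensemble with $N=2$ and $z_1<\lambda<z_2$. Here $G_{i1}=(w_2-\lambda v_i)/(w_2-w_1)^2$ and $G_{i2}=(\lambda v_i-w_1)/(w_2-w_1)^2$. The substitution $y=w_1/(w_2-w_1)$ turns Eq.~\eqref{eq:R2} into
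\begin{equation}
\mathcal P_{Z,K}(\lambda)=\int_0^{y_*}\diff y\,\frac{\lambda-z_1+(z_2-z_1)y}{z_1z_2}\ ,\qquad y_*=\min\left(\frac{z_1}{\lambda-z_1},\frac{\lambda}{z_2-\lambda}\right)\ .
\end{equation}
For $(z_1,z_2)=(1,4)$ this has mass $1/4$ on $(1,2)$ and $3/4$ on $(2,4)$, so it is correctly normalised.

The theorem also couples the Perron pair to the rest of the spectrum. Multiplying a Dirichlet pdf by a monomial shifts its parameters. Hence, for bounded measurable $\varphi$ and any matrix $n$ of non-negative integers with rows $\bm n_i^T$,
\begin{equation}
\Big\langle\varphi(\lambda,\bm v)\prod_{i,j}A_{ij}^{n_{ij}}\Big\rangle=\prod_{i=1}^R\frac{B(\bm k_i+\bm n_i)}{B(\bm k_i)}\int_\Omega\varphi\,\mathcal P_{Z,K+n}\ .
\end{equation}
The sums and products of non-zero eigenvalues and squared singular values studied in \cite{CFV} are polynomials in $A$, so this gives all their moments jointly with $(\lambda,\bm v)$.

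We now turn to the tails. For $A\in(\simp_N)^R$ define
\begin{equation}\label{eq:I}
H(A)\equiv\sum_{i,j}K_{ij}\ln\frac{K_{ij}}{\kappa_iA_{ij}}\ ,\qquad
I_\pm(x)\equiv\inf\Big\{H(A):\ \pm\big(\rho(AZ^T)-x\big)\ge0\Big\}\ ,
\end{equation}
with $\inf\emptyset=\infty$.

\begin{thm}\label{thm:tails}
Let $M_R$ be drawn according to Definition \ref{def:MR}, with all $K_{ij}\ge1$. For every $x>0$,
\begin{equation}\label{eq:tails}
\frac{e^{-I_\pm(x)}}{\prod_{i=1}^R(10\kappa_i)}\ \le\ \Prob\big(\pm(\lambda-x)\ge0\big)\ \le\ e^{-I_\pm(x)}\sum_{n=0}^{R-1}\frac{I_\pm(x)^n}{n!}\ .
\end{equation}
The upper bound holds for all $K_{ij}>0$.

Suppose further that all $K_{ij}=1$. Let $\bar r$ and $r_{\min}$ be the mean and the smallest row sum, and put $\pi_i=\sum_jZ_{ij}/(N\bar r)$, $\omega_j=r_j/(N\bar r)$ and $\beta=RN\max_{i,j}\pi_i\omega_j$. For $r_{\min}<x<\bar r$,
\begin{equation}\label{eq:Ibounds}
\psi\left(\frac1\beta\ln\frac{\bar r}{x}\right)\le\frac{I_-(x)}{RN}\le\ln\frac{\bar r-r_{\min}}{x-r_{\min}}\ ,\qquad\psi(u)\equiv u-1+e^{-u}\ .
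\end{equation}
In particular, fix $\varepsilon>0$ and let $\beta\le1/\varepsilon$ and $r_{\min}+\varepsilon\bar r\le x\le(1-\varepsilon)\bar r$. Then $I_-(x)$ is of order $RN$ and, uniformly in $1\le R\le N$,
\begin{equation}\label{eq:lower}
\ln\Prob(\lambda\le x)=-I_-(x)\left(1+O\left(\frac{\ln N}{N}\right)\right)\ .
\end{equation}
\end{thm}

\noindent
See Section \ref{sec:pf_tails} for the proof. At fixed $R$ and $N$, and for proportionally large parameters, the rate $I_\pm$ follows from the inverse Sanov theorem \cite{GO}. The new feature of Eq.~\eqref{eq:tails} is that its error involves one factor per row of $A$, instead of one per entry. It therefore remains accurate for flat parameters, where the individual entries do not concentrate.

\subsection{Results for full-rank NNEMs}\label{sec:res_N}

In the uniform ensemble, Eq.~\eqref{eq:lower} gives a lower tail whose logarithm is of order $N^2$. The upper tail is much heavier, and we can evaluate it including the prefactor.

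\begin{thm}\label{thm:full}
Let $M$ be drawn according to Definition \ref{def:MN}, and let $\bar z$ and $z_{\max}$ be the mean and the largest row sum. Fix $\varepsilon>0$. As $N\to\infty$, uniformly over all row sums and all $x$ with $z_{\max}\le1/\varepsilon$ and $\bar z+\varepsilon\le x\le z_{\max}-\varepsilon$,
\begin{equation}\label{eq:upper}
\Prob(\lambda\ge x)=\big(1+o(1)\big)\,\exp\left(\frac{\bar z}{x-\bar z}\right)\sum_{i=1}^N\left(1-\frac{x}{z_i}\right)_+^{N-1}\ .
\end{equation}
\end{thm}

\noindent
The proof occupies Section \ref{sec:pf_N}. The $i$th term of the sum is $\Prob(M_{ii}\ge x)$, and the exponential accounts for paths that leave site $i$ and return to it. The same contrast between the speeds $N^2$ and $N$ is familiar from the top eigenvalue of the Gaussian invariant ensembles \cite{MajSch}.

\subsection{Discussion \& outlook}\label{sec:disc}

The ensembles above have no rotational invariance, which is why \cite{CFV} turned to low rank. Our results show that the rank need not be low for the law of the Perron--Frobenius eigenvalue to be computable. Positivity provides an order structure, and together with the independence of the rows this determines the law of the Perron pair from one-dimensional distributions.

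Several questions remain open. The rate $I_-$ is given by a variational problem, which we have bounded but not solved in closed form. Our argument does not give the law of the second eigenvalue, whose eigenvector is not positive. Nor does it give that of the largest singular value, since the rows of $M_R^TM_R$ are dependent. Prescribing the column sums as well would also destroy the independence of the rows, and would need a new idea.

\section{Proofs of results for NNEMs with independent rows}\label{sec:pf_rows}

\subsection{Uniform coordinates for the Perron pair}\label{sec:pf_unif}

We first compare two Perron pairs at an index where the ratio of their vectors is largest. This device is standard in nonlinear Perron--Frobenius theory \cite{LN}.

\begin{lem}\label{lem:comp}
Let $X$ be regular, and let $(x,\bm v)\ne(x',\bm v')$ be points of $\Omega$ with $x\le x'$. Let the index $j$ maximise $v'_j/v_j$. Then:
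\begin{itemize}
\item[(i)] no $\bm y\in(0,\infty)^R$ satisfies both $\bm y^T\bm v\le xv_j$ and $\bm y^T\bm v'\ge x'v'_j$;
\item[(ii)] $F_j(x,\bm v)<F_j(x',\bm v')$.
\end{itemize}
\end{lem}

\begin{proof}
Put $c=v'_j/v_j$, so that $\bm v'\le c\bm v$. If $\bm y>0$ and $\bm y^T\bm v\le xv_j$, then
\begin{equation}
\bm y^T\bm v'\le c\,\bm y^T\bm v\le xv'_j\le x'v'_j\ .
\end{equation}
If $\bm v'\ne\bm v$, the two normalised vectors are not proportional, and the first inequality is strict. Otherwise $x<x'$, and the last one is strict. This proves (i).

The two inequalities in (i) define closed half-spaces with no common point in $C_j$. Each of them meets $C_j$, because both pairs lie in $\Omega$. Since $C_j$ is connected, it also meets the open complement $O$ of their union. By Definition \ref{def:rows}(a),
\begin{equation}
F_j(x',\bm v')\ge F_j(x,\bm v)+\Prob(\bm X_j\in O)>F_j(x,\bm v)\ ,
\end{equation}
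which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Injectivity follows at once from Lemma \ref{lem:comp}(ii). For the rest, we show by induction on $i=0,\dots,R$ that
\begin{equation}\label{eq:ind}
U_1,\dots,U_i,\bm X_{i+1},\dots,\bm X_R\ \text{ are independent, and }\ U_1,\dots,U_i\ \text{ are uniform.}
\end{equation}
The case $i=0$ is the independence of the rows. Assume the statement for $i-1$, and put
\begin{equation}
W\equiv(U_1,\dots,U_{i-1},\bm X_{i+1},\dots,\bm X_R)\ .
\end{equation}
Draw a second matrix $X'$ from the conditional law of $X$ given $W$, conditionally independently of $X$. We mark its associated quantities by primes. Almost surely $U'_j=U_j$ for $j<i$, and $\bm X'_j=\bm X_j$ for $j>i$. By the induction hypothesis $\bm X_i$ is independent of $W$, so $\bm X'_i$ is independent of $X$ and has the law of $\bm X_i$.

Suppose that the two Perron pairs differ and that $\lambda\le\lambda'$. Let $j$ maximise $v'_j/v_j$. Lemma \ref{lem:comp}(ii) excludes $j<i$, and Lemma \ref{lem:comp}(i) with $\bm y=\bm X_j=\bm X'_j$ excludes $j>i$. Hence $j=i$. Put $\bm u=\bm v/v_i$ and $\bm u'=\bm v'/v'_i$. We have shown the first of the implications
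\begin{equation}
\lambda'\ge\lambda\ \Rightarrow\ \bm u'\le\bm u\ ,\qquad\qquad\lambda'\le\lambda\ \Rightarrow\ \bm u'\ge\bm u\ ,
\end{equation}
and the second follows by exchanging $X$ and $X'$. Both are trivial when the pairs coincide. Now $(\bm X'_i)^T\bm u'=\lambda'$. So $(\bm X'_i)^T\bm u\ge\lambda'$ in the first case, and $(\bm X'_i)^T\bm u\le\lambda'$ in the second. Consequently, almost surely,
\begin{equation}\label{eq:sign}
\mathrm{sgn}(\lambda'-\lambda)=\mathrm{sgn}\big((\bm X'_i)^T\bm v-\lambda v_i\big)\ ,
\end{equation}
with $\mathrm{sgn}(0)=0$. Conditioning on $X$ and using Definition \ref{def:rows}(b), we obtain
\begin{equation}\label{eq:cond}
\Prob(\lambda'=\lambda\,|\,X)=0\qquad\text{and}\qquad\Prob(\lambda'\le\lambda\,|\,X)=F_i(\lambda,\bm v)=U_i\ .
\end{equation}

Let $D_W$ be the conditional distribution function of $\lambda$ given $W$. Given $W$, the variables $\lambda$ and $\lambda'$ are i.i.d. The first identity in Eq.~\eqref{eq:cond} therefore says that $D_W$ is almost surely continuous, and the second says that $U_i=D_W(\lambda)$. Thus $U_i$ is uniform conditionally on $W$, and so it is independent of $W$. This completes the induction.

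The case $i=R$ of Eq.~\eqref{eq:ind} is the main assertion. The case $i=1$ shows that $U_1$ is independent of the other rows, and relabelling the indices gives the same for each $U_i$.
\end{proof}

\subsection{Tails of the spectral radius}\label{sec:pf_CW}

\begin{proof}[Proof of Theorem \ref{thm:CW}]
By independence, the products defining $p_-$ and $p_+$ equal $\Prob(X\bm v<x\bm v)$ and $\Prob(X\bm v\ge x\bm v)$. The lower bounds then follow from Eq.~\eqref{eq:CW}.

For the upper bounds, suppose first that $X$ is regular. For any fixed $(t,\bm v)$ we have $\prod_iF_i(t,\bm v)\le p_-$ if $t<x$, and $\prod_i(1-F_i(t,\bm v))\le p_+$ if $t\ge x$. Evaluating at the Perron pair gives
\begin{equation}
\lambda<x\ \Rightarrow\ \prod_iU_i\le p_-\ ,\qquad\qquad\lambda\ge x\ \Rightarrow\ \prod_i(1-U_i)\le p_+\ .
\end{equation}
Theorem \ref{thm:unif} and Eq.~\eqref{eq:Q} now give the claim.

In general, let $X^{(n)}=X+Y/n$, where $Y$ is independent of $X$ and has i.i.d.\ standard exponential entries. This matrix is regular with $C_i=\mathrm{supp}(\bm X_i)+(0,\infty)^R$. Indeed, $C_i$ is a union of translated orthants, any two of which intersect, so it is connected. Condition (a) holds because the pdf of $Y$ is positive on the orthant, and (b) holds because the rows of $X^{(n)}$ have pdfs. Let $p_\pm^{(n)}$ be the corresponding suprema.

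Since $X^{(n)}\ge X$, we have $p_-^{(n)}\le p_-$. By continuity of $\rho$ and Fatou's lemma,
\begin{equation}
\Prob(\rho(X)<x)\le\liminf_n\Prob(\rho(X^{(n)})<x)\le Q_R(p_-)\ .
\end{equation}
For the other tail, $\rho(X)\le\rho(X^{(n)})$ gives $\Prob(\rho(X)\ge x)\le Q_R(p^{(n)}_+)$. Choose $\bm v_n\in\overline{\simp}_R$ attaining $p^{(n)}_+$ to within $1/n$, and pass to a subsequence with $\bm v_n\to\bm v$. If $X^{(n)}\bm v_n\ge x\bm v_n$ for infinitely many $n$, then $X\bm v\ge x\bm v$. Hence $\limsup_np_+^{(n)}\le p_+$ along this subsequence. As $Q_R$ is continuous and increasing, the proof is complete.
\end{proof}

\section{Proofs of results for rank-$R$ NNEMs}\label{sec:pf_R}

\subsection{Jpdf of the Perron pair}\label{sec:pf_jpdf}

We check that Theorem \ref{thm:unif} applies to $\Lambda$, and then compute the Jacobian of $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:jpdf}]
\emph{Regularity.} The rows of $\Lambda$ are $\bm X_i=Z\bm a_i$, so that $\bm X_i^T\bm v=\bm a_i^T\bm w$. Take $C_i=Z\simp_N$, which is a convex subset of $(0,\infty)^R$. Condition (a) holds because the Dirichlet pdf is positive on $\simp_N$.

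A pair $(\lambda,\bm v)$ lies in $\Omega$ exactly when each equation $\bm a^T\bm w=\lambda v_i$ has a solution $\bm a\in\simp_N$. For such a pair $\bm w$ cannot be constant. If it were, all $v_i$ would be equal, and $\bm r=R\bm w$ would be constant too. For non-constant $\bm w$, the variable $\bm a^T\bm w$ has no atoms and ranges over $(\min_jw_j,\max_jw_j)$. This proves (b) and Eq.~\eqref{eq:Omega}. In particular, $\Omega$ is open.

Let $\Omega'$ be the open subset of $\Omega$ on which $\lambda v_i\ne w_j$ for all $i,j$. For fixed $\bm v$ only finitely many $\lambda$ are removed, so $\Omega'$ has full Lebesgue measure in $\Omega$. Each $\lambda v_i-w_j$ is a real-analytic function of $A$ on the connected set $(\simp_N)^R$. It is not identically zero, because every point of $\Omega'$ is the Perron pair for some $A$. Its zero set is therefore null, and the Perron pair lies in $\Omega'$ almost surely.

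\emph{A single row.} For $\bm c\in\mathbb R^N$ with no zero entry, put $T_{\bm k}(\bm c)\equiv\Prob(\bm a^T\bm c\le0)=\Prob(\sum_l\gamma_lc_l\le0)$. The inversion formula for characteristic functions \cite{GP} gives
\begin{equation}
T_{\bm k}(\bm c)=\frac12-\frac1\pi\int_0^\infty\frac{\diff\xi}{\xi}\,\mathrm{Im}\prod_{l=1}^N(1-\ii\xi c_l)^{-k_l}\ .
\end{equation}
The derivative of the integrand in $c_j$ is $O((1+\xi)^{-\kappa-1})$, locally uniformly in $\bm c$. Hence $T_{\bm k}$ is continuously differentiable, with
\begin{equation}\label{eq:g}
g_j(\bm c)\equiv-\frac{\partial T_{\bm k}}{\partial c_j}=\frac{k_j}{\pi}\,\mathrm{Re}\int_0^\infty\diff\xi\prod_{l=1}^N(1-\ii\xi c_l)^{-k_l-\delta_{jl}}\ .
\end{equation}
The function $T_{\bm k}$ is non-increasing in each $c_j$ and invariant under positive rescaling of $\bm c$, so
\begin{equation}\label{eq:euler}
g_j\ge0\qquad\text{and}\qquad\sum_jc_jg_j=0\ .
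\end{equation}
Let $\varphi$ be continuous, with compact support avoiding the points $w_l$. Then $\int\varphi(t)T_{\bm k}(\bm w-t\bm 1)\,\diff t=\langle\int_{\bm a^T\bm w}^\infty\varphi(t)\,\diff t\rangle$. Differentiating in $w_j$ gives
\begin{equation}
\int\diff t\,\varphi(t)\,g_j(\bm w-t\bm 1)=\expval{a_j\,\varphi(\bm a^T\bm w)}=\frac{k_j}{\kappa}\int\diff t\,\varphi(t)\,f_{\bm k+\bm e_j}(t;\bm w)\ .
\end{equation}
This identifies the two expressions in Eq.~\eqref{eq:G}. Summing over $j$ shows that $f_i\equiv\sum_jG_{ij}=f_{\bm k_i}(\lambda v_i;\bm w)$.

\emph{The Jacobian.} We have $F_i(\lambda,\bm v)=T_{\bm k_i}(Z^T\bm v-\lambda v_i\bm 1)$, so $\Phi$ is continuously differentiable on $\Omega'$. For compact $E\subset\Omega'$, Theorem \ref{thm:unif} and the change of variables formula for injective $C^1$ maps give
\begin{equation}
\Prob\big((\lambda,\bm v)\in E\big)=\mathrm{vol}\,\Phi(E)=\int_E|\det D\Phi|\ .
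\end{equation}
Thus the jpdf is $|\det D\Phi|$. Treating $v_1,\dots,v_R$ as free variables for the moment, we find
\begin{equation}
\frac{\partial F_i}{\partial\lambda}=f_iv_i\equiv b_i\ ,\qquad\frac{\partial F_i}{\partial v_m}=\sum_jG_{ij}(\lambda\delta_{im}-Z_{mj})\equiv L_{im}\ ,
\end{equation}
and Eq.~\eqref{eq:euler} gives $L\bm v=0$. On the simplex, the columns of $D\Phi$ are $\bm b$ and the differences between the first $R-1$ columns of $L$ and its last column. Therefore
\begin{equation}
|\det D\Phi|=\left|\det\begin{pmatrix}L&\bm b\\ \bm 1^T&0\end{pmatrix}\right|=\left|\bm 1^T\mathrm{adj}(L)\,\bm b\right|\ .
\end{equation}
Let $L^{(i)}$ be $L$ with row and column $i$ deleted, an empty determinant being one. Either $\mathrm{adj}(L)=0$, or the kernel of $L$ is spanned by $\bm v$. In both cases the columns of $\mathrm{adj}(L)$ are multiples of $\bm v$, so $\mathrm{adj}(L)_{mi}=(v_m/v_i)\det L^{(i)}$. Since $\sum_mv_m=1$,
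\begin{equation}\label{eq:minors}
\bm 1^T\mathrm{adj}(L)\,\bm b=\sum_{i=1}^Rf_i\det L^{(i)}\ .
\end{equation}
After each column $m$ of $L^{(i)}$ is multiplied by $v_m$, the off-diagonal entries are non-positive and the row sums are non-negative. By Gershgorin's theorem this real matrix has no negative eigenvalue, so $\det L^{(i)}\ge0$ and the absolute value can be dropped. Finally, the matrix in Eq.~\eqref{eq:jpdf} is $L+(s-\lambda)\,\mathrm{diag}(f_1,\dots,f_R)$. The derivative of its determinant at $s=\lambda$ is the right-hand side of Eq.~\eqref{eq:minors}.
\end{proof}

\subsection{Tails of the Perron--Frobenius eigenvalue}\label{sec:pf_tails}

We need the following estimate for a single row, which is proved in Appendix \ref{app}.

\begin{lem}\label{lem:row}
Let $\bm a$ be a Dirichlet random vector of size $N\ge2$ with parameters $\bm k$, and let $\bm c\in\mathbb R^N$ have a positive entry. The function $h(\bm y)\equiv\sum_jk_j\ln(k_j/(\kappa y_j))$ attains its minimum $J$ on $\{\bm y\in\simp_N:\bm y^T\bm c\ge0\}$, and $\Prob(\bm a^T\bm c\ge0)\le e^{-J}$. If all $k_j\ge1$, then also $\Prob(\bm a^T\bm c\ge0)\ge e^{-J}/(10\kappa)$.
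\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Fix a sign. For a point $(\lambda,\bm v)\in\Omega$, put $\bm c_i=\pm(\bm w-\lambda v_i\bm 1)$, which has a positive entry by Eq.~\eqref{eq:Omega}. Let $J_i$ be the minimum in Lemma \ref{lem:row} for $\bm k_i$ and $\bm c_i$.

For the upper bound, take the random Perron pair and suppose that $\pm(\lambda-x)\ge0$. Let $A^*$ be the matrix whose rows are the minimisers. Then $\pm(A^*Z^T\bm v-\lambda\bm v)\ge0$, so $A^*$ is admissible in Eq.~\eqref{eq:I} by Eq.~\eqref{eq:CW}. Hence $\sum_iJ_i=H(A^*)\ge I_\pm(x)$. The lemma then gives $\prod_i(1-U_i)\le e^{-I_+(x)}$ for the upper sign, and $\prod_iU_i\le e^{-I_-(x)}$ for the lower sign. By Theorem \ref{thm:unif}, these events have probability $Q_R(e^{-I_\pm(x)})$.

For the lower bound, take any admissible matrix $A^*$, and form the vectors $\bm c_i$ from its Perron pair. Row $i$ of $A^*$ is orthogonal to $\bm c_i$, so $\sum_iJ_i\le H(A^*)$. By Eq.~\eqref{eq:CW}, independence and the lemma,
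\begin{equation}
\Prob\big(\pm(\lambda-x)\ge0\big)\ge\prod_i\Prob(\bm a_i^T\bm c_i\ge0)\ge\frac{e^{-H(A^*)}}{\prod_i(10\kappa_i)}\ .
\end{equation}
Optimising over $A^*$ proves Eq.~\eqref{eq:tails}.

Now let all $K_{ij}=1$, so that $H(A)=-\sum_{i,j}\ln(NA_{ij})$. Put $\theta=(x-r_{\min})/(\bar r-r_{\min})$ and choose $j$ with $r_j=r_{\min}$. If every row of $A$ equals $\bm a=(1-\theta)\bm e_j+\theta\bm 1/N$, then $M_R=\bm r\bm a^T$ has spectral radius $\bm a^T\bm r=x$, and $H(A)\le-RN\ln\theta$. This is the upper bound in Eq.~\eqref{eq:Ibounds}.

For the lower bound we use a standard entropy estimate for the spectral radius. Let $A$ have Perron pair $(\lambda,\bm v)$ with $\lambda\le x$. Apply Jensen's inequality to $\lambda v_i=\sum_{m,j}Z_{mj}A_{ij}v_m$, with weights $Z_{mj}/(N\bar r)$:
\begin{equation}
\ln\lambda+\ln v_i\ge\ln\bar r+\sum_j\omega_j\ln(NA_{ij})+\sum_m\pi_m\ln v_m\ .
\end{equation}
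When we multiply by $\pi_i$ and sum over $i$, the terms in $\bm v$ cancel. With $u_{ij}=(-\ln(NA_{ij}))_+$, this leaves
\begin{equation}
\ln\frac{\bar r}{x}\le\sum_{i,j}\pi_i\omega_ju_{ij}\le\frac{\beta}{RN}\sum_{i,j}u_{ij}\ .
\end{equation}
The rows of $A$ sum to one, so $H(A)=\sum_{i,j}\big(NA_{ij}-1-\ln(NA_{ij})\big)\ge\sum_{i,j}\psi(u_{ij})$. As $\psi$ is convex and increasing on $[0,\infty)$, the lower bound in Eq.~\eqref{eq:Ibounds} follows.

Finally, $\sum_{n<R}I^n/n!\le(1+I/R)^R\sum_nR^n/n!=e^R(1+I/R)^R$. Under the stated conditions, $I_-(x)/(RN)$ lies between two positive constants depending only on $\varepsilon$. Eq.~\eqref{eq:tails} then gives $\ln\Prob(\lambda\le x)=-I_-(x)+O(R\ln N)$, which is Eq.~\eqref{eq:lower}.
\end{proof}

\section{Proofs of results for full-rank NNEMs}\label{sec:pf_N}

We first compute the contribution of matrices in which all rows but one are typical. We then use Theorem \ref{thm:unif} to show that the remaining matrices are negligible.

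\begin{proof}[Proof of Theorem \ref{thm:full}]
Put $y=x/z_{\max}$, which lies in $[\varepsilon^2,1-\varepsilon^2]$. Fix a small $\delta\in(0,\varepsilon/2)$. The constants in $O(\delta)$ below depend only on $\varepsilon$.

\emph{Typical rows.} Let $\mathcal G_i$ be the event that, for every column $l$,
\begin{equation}
\max_{j\ne i}M_{jl}\le\delta\qquad\text{and}\qquad\Big|\sum_{j\ne i}M_{jl}-\bar z\Big|\le\delta\ .
\end{equation}
This event does not involve row $i$. We have $\Prob(M_{jl}>\delta)\le(1-\varepsilon\delta)^{N-1}$. The terms $M_{jl}=z_jA_{jl}$ of each column sum are independent, their sum has mean $\bar z-z_i/N$, and $\expval{(NA_{jl})^n}\le n!$ for all $n$. Bernstein's inequality and a union bound therefore give, for large $N$,
\begin{equation}\label{eq:good}
\Prob(\mathcal G_i^c)\le e^{-\alpha N}\ ,\qquad \alpha=\alpha(\varepsilon,\delta)>0\ .
\end{equation}

\emph{The main contribution.} On $\mathcal G_i$, the matrix obtained from $M$ by deleting row and column $i$ has column sums, and hence spectral radius, below $x$. So there is a unique vector $\bm u$ with $u_i=1$ and $(M\bm u)_j=xu_j$ for all $j\ne i$. It is positive, by the Neumann series, and does not depend on row $i$. Put $s=\sum_{j\ne i}u_j$. Summing the equations gives $|xs-\bar z(1+s)|\le\delta(1+s)$, whence
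\begin{equation}\label{eq:s}
s=\frac{\bar z}{x-\bar z}+O(\delta)\ ,\qquad u_j\le\frac{\delta(1+s)}{x}=O(\delta)\quad(j\ne i)\ .
\end{equation}
The vector $M\bm u-x\bm u$ vanishes outside entry $i$. Pairing it with the positive left eigenvector of $M$ shows that $\lambda\ge x$ if and only if $\bm a_i^T\bm u\ge t$, where $t=x/z_i$. For small $\delta$ we have $u_j<\varepsilon^2\le t$ for all $j\ne i$. In terms of independent standard exponential variables, the condition reads $(1-t)\gamma_i\ge\sum_{j\ne i}(t-u_j)\gamma_j$. Integrating first over $\gamma_i$, we find that on $\mathcal G_i$
\begin{equation}\label{eq:onerow}
\Prob\big(\lambda\ge x\,\big|\,(\bm a_j)_{j\ne i}\big)=\frac{(1-t)_+^{N-1}}{\prod_{j\ne i}(1-u_j)}=\left(1-\frac{x}{z_i}\right)_+^{N-1}\exp\left(\frac{\bar z}{x-\bar z}+O(\delta)\right)\ ,
\end{equation}
where the last step uses Eq.~\eqref{eq:s}.

If two different events $\mathcal G_i$ hold, all column sums of $M$ are at most $\bar z+2\delta<x$, and so $\lambda<x$. The events $\{\lambda\ge x\}\cap\mathcal G_i$ are therefore disjoint. With $\mathcal G=\bigcup_i\mathcal G_i$, Eqs.~\eqref{eq:good} and \eqref{eq:onerow} give
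\begin{equation}\label{eq:main}
\Prob(\lambda\ge x,\ \mathcal G)=\exp\left(\frac{\bar z}{x-\bar z}+O(\delta)+o(1)\right)\sum_{i=1}^N\left(1-\frac{x}{z_i}\right)_+^{N-1}\ .
\end{equation}
The sum is at least $(1-y)^{N-1}$. It thus suffices to show that $\Prob(\lambda\ge x,\ \mathcal G^c)=o((1-y)^N)$ for each fixed $\delta$.

\emph{The remainder.} By Theorem \ref{thm:unif}, the variables $E_i\equiv-\ln(1-U_i)$ are independent standard exponentials, and $E_i$ is independent of $\mathcal G_i$. Rescale the eigenvector $\bm w$ so that $\max_jw_j=1$. Put $m=N^{-1}\sum_jw_j$ and $\tau_i=\lambda w_i/z_i$. Then $e^{-E_i}$ is the probability that an independent flat Dirichlet vector satisfies $\bm a^T\bm w\ge\tau_i$. By Lemma \ref{lem:row}, $E_i\ge-\sum_j\ln(Na^*_j)$ for some $\bm a^*\in\simp_N$ with $(\bm a^*)^T\bm w\ge\tau_i$.

Let $d(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$. For $p\le q$ this function decreases in $p$, increases in $q$, and is at least $2(q-p)^2$. Split the $j$th term of $-\sum_j\ln(Na_j^*)$ in the proportions $w_j$ and $1-w_j$, and apply the log-sum inequality to each part. The sum is then at least $Nd(m,(\bm a^*)^T\bm w)$, so
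\begin{equation}\label{eq:E}
E_i\ge N\,d(m,\tau_i)\ge2N(\tau_i-m)^2\qquad\text{whenever }\tau_i\ge m\ .
\end{equation}
Suppose that $\lambda\ge x$, and put $\eta=N^{-1/4}$. We distinguish two cases.

If $m>\eta$, then $\sum_iz_i(\tau_i-m)=Nm(\lambda-\bar z)\ge N\eta\varepsilon$, so $\sum_i(\tau_i-m)_+\ge N\eta\varepsilon^2$. Eq.~\eqref{eq:E} and the Cauchy--Schwarz inequality give $\sum_iE_i\ge2\varepsilon^4N^{3/2}$. Since $\langle e^{E_i/2}\rangle=2$, this has probability at most $2^Ne^{-\varepsilon^4N^{3/2}}$.

If $m\le\eta$, choose $i$ with $w_i=1$. For large $N$ we have $\tau_i\ge y>\eta$, so $E_i\ge Nd(\eta,y)$. On $\mathcal G^c$, the event $\mathcal G_i$ also fails. For each fixed $i$ these two events are independent. Summing over $i$ and using Eq.~\eqref{eq:good}, we conclude that
\begin{equation}
\Prob(\lambda\ge x,\ \mathcal G^c)\le2^Ne^{-\varepsilon^4N^{3/2}}+Ne^{-Nd(\eta,y)-\alpha N}\ .
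\end{equation}
As $N\to\infty$, $d(\eta,y)\to-\ln(1-y)$ uniformly on the range of $y$, so the right-hand side is $o((1-y)^N)$. Combining this with Eq.~\eqref{eq:main}, and letting first $N\to\infty$ and then $\delta\to0$, proves Eq.~\eqref{eq:upper}.
\end{proof}

\appendix

\section{Estimate for a single Dirichlet vector}\label{app}

We prove Lemma \ref{lem:row}. The dual formula for $J$ and the upper bound are known \cite{HT,Tiapkin}, and are included for completeness. Sharper two-sided bounds are proved in \cite{Belomestny}. They require two of the parameters to exceed an absolute constant, so we give a direct argument that covers the flat case.

We use the following facts \cite[Sec.~5, in particular Lemmas 5.4 and 5.5]{LV}. A sum of independent real variables with log-concave pdfs has a log-concave pdf. If $Y$ has a log-concave pdf $p$, mean zero and variance $\sigma^2$, then $t\mapsto\Prob(Y\ge t)$ is log-concave, and
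\begin{equation}\label{eq:LV}
\Prob(Y\ge0)\ge\frac1e\ ,\qquad p(0)\ge\frac{1}{8\sigma}\ .
\end{equation}

\begin{proof}
The event $\bm a^T\bm c\ge0$ is the event $S\equiv\sum_j\gamma_jc_j\ge0$. For $0\le\theta<1/\max_jc_j$ we have $\langle e^{\theta S}\rangle=e^{-\ell(\theta)}$, where $\ell(\theta)=\sum_jk_j\ln(1-\theta c_j)$. This function is concave and tends to $-\infty$ at the right end of the interval. Let $\theta$ be its maximiser, so that $\ell'(\theta)\le0$ and $\theta\ell'(\theta)=0$.

Put $q_j=1/(1-\theta c_j)$. Then $q_j=1+\theta c_jq_j$ and $\ell'(\theta)=-\sum_jk_jc_jq_j$, so $\sum_jk_jq_j=\kappa$. The vector with entries $a_j^*=k_jq_j/\kappa$ thus lies in $\simp_N$, and satisfies $(\bm a^*)^T\bm c\ge0$ and $h(\bm a^*)=\ell(\theta)$. For any $\bm y\in\simp_N$ with $\bm y^T\bm c\ge0$, Jensen's inequality gives
\begin{equation}
\ell(\theta)-h(\bm y)=\sum_jk_j\ln\frac{\kappa y_j(1-\theta c_j)}{k_j}\le\kappa\ln(1-\theta\,\bm y^T\bm c)\le0\ .
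\end{equation}
Hence $\bm a^*$ is a minimiser and $J=\ell(\theta)$. The upper bound is $\Prob(S\ge0)\le\langle e^{\theta S}\rangle=e^{-J}$.

Now let all $k_j\ge1$, so that each $\gamma_j$ has a log-concave pdf. If $\theta=0$, then $J=0$ and $\expval{S}=-\ell'(0)\ge0$, and Eq.~\eqref{eq:LV} gives $\Prob(S\ge0)\ge1/e$. If $\theta>0$, tilting the law by $e^{\theta S}$ rescales each $\gamma_j$ by $q_j$. Therefore
\begin{equation}
\Prob(S\ge0)=e^{-J}\int_0^\infty\diff t\,e^{-t}p(t)\ ,
\end{equation}
where $p$ is the log-concave pdf of $Y=\sum_j(q_j-1)\gamma_j$. This variable has mean zero and variance $\sum_jk_jq_j^2-\kappa\le(\sum_jk_jq_j)^2=\kappa^2$.

Put $P_0=\Prob(Y\ge0)$. The concave function $\ln\Prob(Y\ge t)$ lies below its tangent at zero, so $\Prob(Y\ge t)\le P_0e^{-p(0)t/P_0}$. Integrating by parts and using Eq.~\eqref{eq:LV},
\begin{equation}
\int_0^\infty\diff t\,e^{-t}p(t)=P_0-\int_0^\infty\diff t\,e^{-t}\,\Prob(Y\ge t)\ge\frac{1}{1/P_0+1/p(0)}\ge\frac{1}{e+8\kappa}\ .
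\end{equation}
Since $\kappa\ge2$, this is at least $1/(10\kappa)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Seneta} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer (1981).

\bibitem{MillerBlair} R. E. Miller and P. D. Blair, \emph{Input-Output Analysis: Foundations and Extensions}, 2nd ed., Cambridge University Press (2009).

\bibitem{Chafai} D. Chafa\"{\i}, The Dirichlet Markov ensemble, \emph{J. Multivariate Anal.} \textbf{101}, 555--567 (2010).

\bibitem{BCC} C. Bordenave, P. Caputo and D. Chafa\"{\i}, Circular law theorem for random Markov matrices, \emph{Probab. Theory Related Fields} \textbf{152}, 751--779 (2012).

\bibitem{Silverstein} J. W. Silverstein, The spectral radii and norms of large dimensional non-central random matrices, \emph{Stochastic Models} \textbf{10}, 525--532 (1994).

\bibitem{Han} Y. Han, Large deviations of the spectral radius of iid subgaussian random matrices, arXiv:2610.05498 (2026).

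\bibitem{OP} M. Ogura and V. M. Preciado, Optimal design of networks of positive linear systems under stochastic uncertainty, arXiv:1509.08568 (2015).

\bibitem{CFV} M. J. Crumpton, Y. V. Fyodorov and P. Vivo, Statistics of the non-zero eigenvalues and singular values of low-rank random matrices with non-negative entries, arXiv:2208.09430 (2022; version of January 2025).

\bibitem{Fyodorov} Y. V. Fyodorov, Kac--Rice inspired approach to non-Hermitian random matrices, arXiv:2506.21058 (2025).

\bibitem{MS} L. Mathis and M. Stecconi, Expectation of a random submanifold: the zonoid section, arXiv:2210.11214 (2022).

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press (2013).

\bibitem{CS} H. B. Curry and I. J. Schoenberg, On P\'olya frequency functions IV: the fundamental spline functions and their limits, \emph{J. Anal. Math.} \textbf{17}, 71--107 (1966).

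\bibitem{GO} A. Ganesh and N. O'Connell, An inverse of Sanov's theorem, \emph{Statist. Probab. Lett.} \textbf{42}, 201--206 (1999).

\bibitem{MajSch} S. N. Majumdar and G. Schehr, Top eigenvalue of a random matrix: large deviations and third order phase transition, \emph{J. Stat. Mech.} P01012 (2014).

\bibitem{LN} B. Lemmens and R. Nussbaum, \emph{Nonlinear Perron--Frobenius Theory}, Cambridge University Press (2012).

\bibitem{GP} J. Gil-Pelaez, Note on the inversion theorem, \emph{Biometrika} \textbf{38}, 481--482 (1951).

\bibitem{HT} J. Honda and A. Takemura, An asymptotically optimal bandit algorithm for bounded support models, \emph{Proc. COLT}, 67--79 (2010).

\bibitem{Tiapkin} D. Tiapkin, D. Belomestny, E. Moulines, A. Naumov, S. Samsonov, Y. Tang, M. Valko and P. M\'enard, From Dirichlet to Rubin: optimistic exploration in RL without bonuses, arXiv:2205.07704 (2022).

\bibitem{Belomestny} D. Belomestny, P. M\'enard, A. Naumov, D. Tiapkin and M. Valko, Sharp deviations bounds for Dirichlet weighted sums with application to analysis of Bayesian algorithms, arXiv:2304.03056 (2023).

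\bibitem{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and sampling algorithms, \emph{Random Structures Algorithms} \textbf{30}, 307--358 (2007).

\end{thebibliography}

\end{document}
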